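\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{innerrestate}{Theorem}
\newenvironment{restate}[1]
 {\renewcommand\theinnerrestate{\ref*{#1}}\innerrestate}{\endinnerrestate}

\newcommand{\yes}{\textsc{yes}}
\newcommand{\no}{\textsc{no}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\RM}{{RM'}}
\newcommand{\hRM}{{\widehat{RM}{}'}}

\title{Optimal Bloc and Blocker Bounds for Measures of Voting Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two questions arise once a measure of voting power is found to obey a postulate: whether the inequality can be tightened, and what remains of it when its hypothesis is dropped. We answer both for the Recursive Measure and the strong subadditivity blocker postulate of Abizadeh and Vetta, which says that a bloc containing a blocker has at most the total power of its members. For a bloc of size $k$, the power of every member other than the blocker can be discounted by the factor $(2^k-1)/(2^k+k-1)$, and this factor is optimal. Without any blocker hypothesis we determine, for every $k$, the closure of the set of all possible pairs of bloc power and total member power. We also extend subadditivity to arbitrary distributions of votes, and the minimum-power blocker bound to arbitrary blocs. Finally, we prove that every measure that counts only decisiveness, with weights independent of the voting rule, violates the strong subadditivity blocker postulate by a factor greater than two.
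\end{abstract}

\section{Introduction}\label{sec:intro}

A measure of voting power is judged partly by how it behaves when players join forces. A bloc may be stronger or weaker than its members were in total, so an upper bound on its power must either restrict the bloc or allow for a gain. Abizadeh and Vetta (2022) take the first route. They propose five postulates about blockers (players with a veto): weak and strong {\em subadditivity blocker postulates}, weak and strong {\em minimum-power blocker postulates}, and an {\em added-blocker postulate}. Their main finding is that their Recursive Measure (RM) satisfies all five, whereas the Penrose-Banzhaf measure (PB) and the Shapley-Shubik index (SS) do not. Its central component is that, under RM, a bloc containing a blocker has at most the total a priori power of its members. They show by example that this can fail without a blocker.

This paper has three aims. The first is to sharpen that inequality. We find the optimal coefficient on the power of the members other than the blocker (Theorem~\ref{thm:discount}), and we show that the original inequality holds in each division separately, hence for every distribution of votes (Theorem~\ref{thm:pointwise}). The second and principal aim is to remove the blocker. For every bloc size we give the optimal upper and lower bounds relating a bloc's power to its members' total power, and we show that every point between the bounds is approached by some game (Theorem~\ref{thm:region}). The third is to go beyond a comparison of three measures. We show that the failure of PB and SS is shared by all decisiveness measures (Theorem~\ref{thm:impossible}), while a continuum of measures based on partial efficacy satisfy all five postulates (Theorem~\ref{thm:concave}).

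The closest earlier work, besides the paper just cited, is Abizadeh and Vetta (2021). It interprets RM by random walks and shows that a bloc is at least as powerful as each of its members. We know of no stronger bloc bounds for RM than those in these two papers. For the classic measures, gains from merging are studied by Felsenthal and Machover (1998, 2002) and Aziz et al.\ (2011), and Lehrer (1988) characterizes the Banzhaf value through mergers of two players.

\section{Games and Measures}\label{sec:model}

This section recalls the definitions and then gives the description of RM on which our arguments rest. All proofs of theorems and lemmas are in the appendix.

\subsection{Simple Voting Games and Blocs}

A {\em simple voting game} $\cG$ on the players $[n]$ is given by a family $\cW$ of {\em winning} sets, closed under taking supersets, with $[n]\in\cW$ and $\emptyset\notin\cW$. We identify a {\em division} with its set $S$ of \yes-voters. Its outcome is \yes\ if $S\in\cW$ and \no\ otherwise. A player is {\em successful} in $S$ if it votes for the outcome, and {\em decisive} if switching its vote would change the outcome. A {\em dummy} is never decisive and a {\em dictator} always is.

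A set is {\em blocking} if its complement is not winning. Player $b$ is a {\em \yes-blocker} if $\{b\}$ is blocking and a {\em \no-blocker} if $\{b\}$ is winning. In either case it is a {\em blocker}. Exchanging the names \yes\ and \no\ gives the {\em dual} game, in which winning and blocking sets trade places.

Given a nonempty set $I$ of players, $\hat\cG$ is the game in which $I$ is replaced by one player, the {\em bloc}, who casts all the votes of $I$ the same way. We call the players in $I$ {\em members} and the rest {\em outsiders}. A hat marks a quantity computed in $\hat\cG$.

As in Abizadeh and Vetta (2022), a {\em measure} $\psi$ of a priori voting power is nonnegative, is invariant under relabelling of the players, vanishes exactly on dummies, and is unaffected by the addition of a dummy.

\subsection{The Recursive Measure}

A {\em loyal child} of a division $S$ is a division with the same outcome obtained by switching the vote of one successful player. Writing $LC(S)$ for the set of loyal children, the {\em efficacy score} of player $i$ is
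\[
\alpha_i(S)=\begin{cases}
1&\text{if $i$ is decisive in $S$,}\\
0&\text{if $i$ is unsuccessful in $S$,}\\
\frac1{|LC(S)|}\sum_{S'\in LC(S)}\alpha_i(S')&\text{otherwise.}
\end{cases}
\]
The power $RM_i$ is the expectation of $\alpha_i(S)$ under a given distribution of divisions. The uniform distribution gives the {\em a priori} power $\RM_i=2^{-n}\sum_S\alpha_i(S)$. A priori power is the same in a game and in its dual, and a dictator has power $1$.

\subsection{Pruning a Division}

Give each player an independent {\em time}, uniform on $[0,1]$. To {\em prune} a division, scan its successful players once, in order of time, and switch the vote of the scanned player whenever this leaves the outcome unchanged. The successful players who are not switched {\em survive}; let $M$ be the set of survivors. By monotonicity, $M$ is a minimal winning set if the outcome is \yes, and a minimal blocking set if it is \no.

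\begin{lemma}\label{lem:prune}
The score $\alpha_i(S)$ is the probability that $i$ survives the pruning of $S$.
\end{lemma}

This recasts the random walk on loyal children of Abizadeh and Vetta (2021), using independent times of the kind familiar from Owen's (1972) formula for the Shapley value. Its advantage is that the same times can be used in $\cG$ and in $\hat\cG$.%
\footnote{Abizadeh and Vetta (2022) describe the score in a losing division as the fraction of all ascending paths in the division lattice on which the player is \no-decisive somewhere. Read literally, this differs from the recursion. In the game with quota $2$ and weights $2,1,1$, when everyone votes \no, the second player has score $\frac12$ but the fraction of paths is $\frac13$. We use the recursion throughout.}

\section{The Subadditivity Bounds}\label{sec:sub}

We begin with blocs that contain a blocker and then turn to arbitrary blocs.

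\subsection{Blocs with a Blocker}

The {\em strong subadditivity blocker postulate} requires:
\begin{enumerate}
\item[{\sc (sbk)}] $\hat\psi_I\le\sum_{i\in I}\psi_i$ whenever $I$ contains a blocker.
\end{enumerate}
The weak postulate requires this only when all members are \yes-blockers or all are \no-blockers. That RM satisfies {\sc (sbk)} is Theorem 3.3 of Abizadeh and Vetta (2022).%
\footnote{The proof in the arXiv version treats pairs and then merges members one at a time. That step needs the remaining members not to gain from the earlier mergers, but they may: under three-player unanimity, a merger of two players raises the third player's power from $\frac5{12}$ to $\frac58$. Our proofs treat the whole bloc at once and do not rely on that theorem.}
To state the sharp form, put
\[
c_k=\frac{2^k-1}{2^k+k-1},\qquad u_k=\frac1k+\frac{k-1}{k2^k}=\frac1{1+(k-1)c_k}.
\]
The numbers $c_k=\frac12,\frac35,\frac7{10},\dots$ increase towards $1$, and the numbers $u_k$ decrease.

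\begin{theorem}\label{thm:discount}
If $|I|=k$ and $b\in I$ is a blocker, then
\[
\hRM_I\ \le\ \RM_b+c_k\sum_{i\in I\setminus\{b\}}\RM_i .
\]
Equality holds for unanimity rule on $I$, so for $k\ge2$ the factor $c_k$ is optimal.
\end{theorem}

In particular, the inequality in {\sc (sbk)} is strict for RM unless every member other than $b$ is a dummy. The postulate was proposed for a priori power, but RM needs no such restriction.

\begin{theorem}\label{thm:pointwise}
Let $b\in I$ be a blocker. For a division $S$ of $\cG$, let $\hat S$ be the division of $\hat\cG$ in which the outsiders vote as in $S$ and the bloc votes as $b$ does. Then $\hat\alpha_I(\hat S)\le\sum_{i\in I}\alpha_i(S)$.
\end{theorem}

Thus a bloc led by a blocker is subadditive under every distribution of divisions, however biased or correlated the votes may be.

\subsection{Arbitrary Blocs}

Associate with a game and a bloc the {\em power pair}
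\[
(x,y)=\Big(\hRM_I,\ \sum_{i\in I}\RM_i\Big).
\]
Let $m_k=2^{-k}\sum_{j=0}^k\binom kj\max(j,k-j)$ be the expected size of the larger side when $k$ players vote at random. Define
\[
Y_k=\{(x,y):0\le x\le\tfrac12,\ kx^k\le y\le kx\},\qquad
R_k=\operatorname{conv}\big(Y_k\cup\{(1,1),(1,m_k)\}\big).
\]

\begin{theorem}\label{thm:region}
For every $k\ge1$, the closure of the set of power pairs of blocs of size $k$, over all simple voting games, is exactly $R_k$.
\end{theorem}

Explicitly, $R_k=\{(x,y):0\le x\le1,\ L_k(x)\le y\le U_k(x)\}$. The upper boundary $U_k$ is the broken line through $(0,0)$, $(\frac12,\frac k2)$ and $(1,m_k)$. The lower boundary $L_k$ follows the curve $kx^k$ up to $x=s_k$ and then runs straight to $(1,1)$. For $k=2,3,4$, the number $s_k$ is the point of tangency, that is, the root in $(0,\frac12)$ of $k^2s^{k-1}-k(k-1)s^k=1$. For all other $k$ it is $\frac12$. For example,
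\[
U_2(x)=\min\big(2x,\ x+\tfrac12\big),\qquad
L_2(x)=\begin{cases}2x^2&\text{if }x\le1-1/\sqrt2,\\ 1-(4-2\sqrt2)(1-x)&\text{otherwise.}\end{cases}
\]
Maximizing $x-y$ over $R_k$ tells us exactly how badly subadditivity can fail.

\begin{corollary}
For blocs of size $k$, the supremum of $\hRM_I-\sum_{i\in I}\RM_i$ is
\[
\max_{0\le x\le1/2}(x-kx^k)=
\begin{cases}(1-\frac1k)\,k^{-2/(k-1)}&\text{if }2\le k\le6,\\[2pt] \frac12-k2^{-k}&\text{if }k\ge7.\end{cases}
\]
\end{corollary}

So two players can gain at most $\frac18$ by merging, three at most $\frac29$, and no bloc can gain as much as $\frac12$. The next result links the general case to the case of a blocker.

\begin{theorem}\label{thm:rank}
If $I$ contains a winning set or a blocking set of size $r$, then $\sum_{i\in I}\RM_i\ge L_r(\hRM_I)$, whatever the size of $I$.
\end{theorem}

Since $L_1(x)=x$, the case $r=1$ is precisely {\sc (sbk)}.

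\section{The Minimum-Power Bounds}\label{sec:min}

For a measure that gives a dictator power $1$, the {\em strong minimum-power blocker postulate} requires:
\begin{enumerate}
\item[{\sc (smp)}] $\psi_b\ge1/|I|$ whenever $b$ is a \yes-blocker and $I$ is winning, or $b$ is a \no-blocker and $I$ is blocking.
\end{enumerate}
The weak postulate assumes in addition that all players in $I$ are blockers of the same kind as $b$. In the situation of {\sc (smp)}, the bloc $I$ would be a dictator. The postulate therefore guarantees a blocker a share of the power of any dictatorial bloc to which it belongs. RM gives such a guarantee for every bloc.

\begin{theorem}\label{thm:min}
If $|I|=k$ and $b\in I$ is a blocker, then $\RM_b\ge u_k\,\hRM_I$. In particular, $\RM_b\ge u_k$ in the situation of {\sc (smp)}, with equality if and only if $I$ is the only minimal winning set (respectively, the only minimal blocking set).
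\end{theorem}

In the situation of {\sc (smp)}, the value $u_k$ is implicit in the proof of Abizadeh and Vetta (2022, Theorem 4.3), who round it down to $1/k$. What is new here is the extension to all blocs and the case of equality.

We can also replace the blocker by a group that holds a veto jointly. Let $B$ be a blocking set of size $r$, and suppose some winning set has size $k$. The two sets intersect, so merging $B$ creates a \yes-blocker in a winning set of size at most $k$. As $L_r$ is increasing, Theorems~\ref{thm:rank} and~\ref{thm:min} give $\sum_{i\in B}\RM_i\ge L_r(u_k)$. We do not claim that this last bound is optimal for $r\ge2$.

\section{Which Measures Satisfy the Blocker Postulates?}\label{sec:which}

Call $\psi$ a {\em decisiveness measure} if $\psi_i$ is the sum of weights $\gamma_i(S)$ over the divisions $S$ in which $i$ is decisive, where the weights may depend on $n$, $i$ and $S$, but not on $\cW$. Both PB and SS are of this kind. One might hope that a better choice of weights would repair their violations of {\sc (sbk)}. No choice does.

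\begin{theorem}\label{thm:impossible}
Every decisiveness measure violates {\sc (sbk)} in a game with three players. Moreover, for each such measure there is a game and a bloc $I$ containing a blocker with $\hat\psi_I>2\sum_{i\in I}\psi_i$. The constant $2$ cannot be increased.
\end{theorem}

It is natural to ask whether the five postulates single out RM. Recall the fifth. A player's {\em \yes-power} is the part of its power that comes from divisions in which it votes \yes. Adding a \yes-blocker to a game means that a \yes-outcome now requires a new player's \yes-vote as well as a winning set of the old players. The {\em added-blocker postulate} requires this to preserve the ratios between the old players' \yes-powers, and it imposes the dual condition for \no. The answer to the question is negative.

\begin{theorem}\label{thm:concave}
Let $f:[0,1]\to[0,1]$ be concave and nondecreasing, with $f(0)=0$ and $f(1)=1$. Then $\psi^f_i=2^{-n}\sum_Sf(\alpha_i(S))$ is a measure of voting power that satisfies all five postulates.
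\end{theorem}

The functions $f(z)=z^p$ with $0<p\le1$ give a continuum of distinct measures. Since always $f(z)\ge z$, RM is the smallest measure in the family.

\section{Conclusion}\label{sec:conc}

We have found the optimal discount in the subadditivity blocker inequality for the Recursive Measure, and the exact relation between the power of an arbitrary bloc and the total power of its members. We have also shown that the blocker postulates exclude every decisiveness measure, although they do not characterize RM. They are thus better read as support for counting partial efficacy than as support for one way of counting it. Our description of the possible powers concerns the members' total; we leave open the corresponding question for the vector of their individual powers.

\section{Appendix of Proofs}\label{sec:appendix}

We ignore the null event that two times coincide or that a time equals $0$ or $1$.

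\subsection*{Proofs for Section~\ref{sec:model}}

\begin{proof}[Proof of Lemma~\ref{lem:prune}]
We use induction on the number of successful players. An unsuccessful player does not survive. By monotonicity, a decisive player remains decisive as other successful players are switched, so it survives.

In the remaining case, the set $Q$ of successful players who are not decisive is nonempty. The loyal children of $S$ are the divisions $S^j$ obtained by switching some $j\in Q$. The first player switched is the earliest player $j$ of $Q$, which is uniform in $Q$. Given $j$, the order of $Q\setminus\{j\}$ is uniform. Players outside $Q$ are never switched, in the pruning of either $S$ or $S^j$, so their times are irrelevant. The rest of the process is therefore distributed as the pruning of $S^j$. By induction, $i$ survives with probability $|Q|^{-1}\sum_{j\in Q}\alpha_i(S^j)=\alpha_i(S)$.
\end{proof}

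\subsection*{Proofs for Section~\ref{sec:sub}}

Fix a bloc $I$ of size $k$, and let $T$ be the set of outsiders who vote \yes. Call $T$ {\em \yes-settled} if $T\in\cW$, {\em \no-settled} if $T\cup I\notin\cW$, and {\em open} otherwise. Duality exchanges the two settled cases.

A {\em scenario} is either an open set $T$, or a settled set $T$ together with the times of all outsiders. Let the division be uniformly random. Conditional on a scenario, let $x$ be the probability that the bloc survives in $\hat\cG$, and let $y$ be the expectation of $|M\cap I|$ in $\cG$. By Lemma~\ref{lem:prune}, the power pair is the average of $(x,y)$ over scenarios.

\begin{lemma}\label{lem:open}
If $T$ is open then $M\cap I\ne\emptyset$. Moreover, $x=1$ and $1\le y\le m_k$.
\end{lemma}
\begin{proof}
The \yes-voting outsiders are not winning and the \no-voting outsiders are not blocking, so $M$ contains a member. The bloc is decisive, so $x=1$. All survivors vote the same way, so $y\le m_k$.
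\end{proof}

Now fix a \yes-settled scenario. Its {\em reference run} is the pruning of $T\cup I$ in which the members are never scanned. Let $\sigma$ be the first time in this run at which the outsiders still voting \yes\ cease to be a winning set on their own. Let $C$ be that set of outsiders just after time $\sigma$, so that
\[
C\notin\cW,\qquad C\cup I\in\cW.
\]
If there is no such time, put $\sigma=1$. Call a member {\em late} if it votes \yes\ and its time exceeds $\sigma$, and let $K$ be the set of late members. Both $\sigma$ and $C$ are determined by the scenario. Hence the members are late independently, each with probability
\[
\tau=\tfrac12(1-\sigma)\le\tfrac12 .
\]

\begin{lemma}\label{lem:settled}
In a \yes-settled scenario the following hold, whatever the members' votes and times.
\begin{enumerate}
\item[(a)] $M\cap I\subseteq K$.
\item[(b)] If $\sigma<1$ and $C\cup K\in\cW$, then $C\cup(M\cap I)\in\cW$. In particular, $M\cap I\neq\emptyset$.
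\item[(c)] In $\hat\cG$ the bloc survives if and only if it is late. Hence $x=\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that, before time $\sigma$, the actual pruning treats the outsiders as the reference run does and switches every member it scans. Argue by induction along the scan. An outsider switched in the reference run before $\sigma$ leaves a winning set of outsiders, so it is switched in the actual pruning. An outsider kept in the reference run is needed even with all of $I$ voting \yes, so it is kept. A scanned member is switched because the outsiders still win on their own. This proves the claim, and (a).

At time $\sigma$ the members still voting \yes\ are those in $K$. If $C\cup K$ wins, the outsider scanned at that time is switched. Then $M\subseteq C\cup K$, and (b) follows because $M$ wins and $C$ does not.

The reference run is the same in $\hat\cG$ as in $\cG$, and $C\cup I$ wins. So (a) and (b), applied in $\hat\cG$ with the bloc as the only member, give (c).
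\end{proof}

\begin{lemma}\label{lem:last}
Let $b\in I$ be a \no-blocker, and let $J\subseteq I$ satisfy $T\cup(I\setminus J)\notin\cW$. Let $E_J$ be the event that either all of $J$ vote \no, or $b$ votes \yes\ and is scanned last among the \yes-voters of $J$. Then $E_J$ has probability $u_{|J|}$, and $b$ survives on $E_J$.
\end{lemma}
\begin{proof}
Since $\{b\}$ wins, $b\in J$. With $r=|J|$, symmetry gives $\Pr(E_J)=2^{-r}+(1-2^{-r})/r=u_r$. If all of $J$ vote \no, the outcome is \no, and $M$ contains $b$ because every blocking set does. In the other case the outcome is \yes, and every player scanned before $b$ is switched. When $b$ is scanned, the other remaining \yes-voters lie in $T\cup(I\setminus J)$, so $b$ survives.
\end{proof}

\begin{restate}{thm:discount}
If $|I|=k$ and $b\in I$ is a blocker, then $\hRM_I\le\RM_b+c_k\sum_{i\in I\setminus\{b\}}\RM_i$, with equality for unanimity rule on $I$.
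\end{restate}
\begin{proof}
By duality we may assume that $b$ is a \no-blocker, so no scenario is \no-settled. Given a scenario, let $\beta$ be the probability that $b$ survives and let $\omega=y-\beta$. It suffices to prove $x-\beta\le c_k\omega$ in each scenario.

{\em Open scenarios.} Choose $J\subseteq I$ of least size $r$ with $T\cup(I\setminus J)\notin\cW$; thus $1\le r\le k$. If all of $J$ vote \no, then $M$ is a blocking set disjoint from $T$. So $T\cup(I\setminus M)\notin\cW$, and $|M\cap I|\ge r$. Together with Lemma~\ref{lem:open}, this gives
\[
\beta+\omega\ge1+(r-1)2^{-r}.
\]
By Lemma~\ref{lem:last}, $1-\beta\le1-u_r=(r-1)2^{-r}(2^r-1)/r$. Consequently
\[
\omega\ \ge\ (1-\beta)+(r-1)2^{-r}\ \ge\ (1-\beta)\Big(1+\frac r{2^r-1}\Big)\ =\ \frac{1-\beta}{c_r}.
\]
As $x=1$ and $c_r\le c_k$, the required inequality follows.

{\em Settled scenarios.} Since $I$ wins, the reference run switches all of $T$, so $\sigma<1$. Let $\pi$ be the probability that $C\cup(K\setminus\{b\})$ wins. This event is independent of whether $b$ is late.

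Consider first the event that $b$ is late but does not survive. By parts (a) and (c) of Lemma~\ref{lem:settled}, it has probability $x-\beta$. On this event $C\cup K$ wins, because it contains $b$. By (a) and (b), $M\cap I$ is then a nonempty subset of $K\setminus\{b\}$ whose union with $C$ wins. Hence $x-\beta\le\tau\pi\le(1-\tau)\pi$.

Consider next the event that $b$ is not late and $C\cup K$ wins. It is disjoint from the first and has probability $(1-\tau)\pi$. On it, too, some member other than $b$ survives. Therefore
\[
\omega\ \ge\ (x-\beta)+(1-\tau)\pi\ \ge\ 2(x-\beta),
\]
which suffices because $c_k\ge\frac12$.

Finally, under unanimity rule on $I$ there are $k$ survivors if all vote \yes, and one otherwise. By symmetry each member has power $u_k$. The bloc is a dictator, and $u_k+c_k(k-1)u_k=1$.
\end{proof}

\begin{restate}{thm:pointwise}
If $b\in I$ is a blocker and the bloc votes as $b$ does, then $\hat\alpha_I(\hat S)\le\sum_{i\in I}\alpha_i(S)$ for every division $S$.
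\end{restate}
\begin{proof}
Again assume that $b$ is a \no-blocker. Prune $S$ and $\hat S$ with the same times, giving the bloc the time of $b$. By Lemma~\ref{lem:prune} it suffices to show that some member survives whenever the bloc does. If $T$ is open, this is Lemma~\ref{lem:open}. If $T$ is \yes-settled and the bloc survives, then $b$ is late by Lemma~\ref{lem:settled}(c). So $C\cup K$ wins, and Lemma~\ref{lem:settled}(b) applies.
\end{proof}

\begin{restate}{thm:region}
The closure of the set of power pairs of blocs of size $k$ is $R_k$.
\end{restate}

The proof has three parts. We show that every power pair lies in $R_k$, give a way of mixing two games, and then exhibit the games to be mixed.

\begin{lemma}\label{lem:inside}
In every settled scenario, $(x,y)\in Y_k$. Hence every power pair lies in $R_k$.
\end{lemma}
\begin{proof}
By duality, take the scenario to be \yes-settled. Lemma~\ref{lem:settled} gives $x=\tau\le\frac12$ and $y\le k\tau$. If $\sigma=1$ then $x=y=0$. Otherwise choose $J\subseteq I$ of least size $j$ with $C\cup J\in\cW$; thus $1\le j\le k$. With probability $\tau^j$ all of $J$ are late, and then $|M\cap I|\ge j$ by Lemma~\ref{lem:settled}(b). Therefore
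\begin{equation}\label{eq:j}
y\ge j\tau^j.
\end{equation}
Since $\tau\le\frac12$, the sequence $j\tau^j$ is nonincreasing in $j\ge1$, so $y\ge k\tau^k$. The last assertion follows from this, Lemma~\ref{lem:open}, and the convexity of $R_k$.
\end{proof}

The {\em section} of a game at $T$ is the family $\{J\subseteq I:T\cup J\in\cW\}$. Call a point {\em attainable} if it is the limit of the power pairs of a sequence of games with bloc $I$. Let $\cU$ be a family of subsets of $I$ closed under taking supersets. Call the point {\em attainable below} $\cU$ (respectively, {\em above} $\cU$) if the sequence can be chosen so that, with probability tending to $1$, the section at a uniformly random $T$ is contained in $\cU$ (respectively, contains $\cU$).

\begin{lemma}\label{lem:mix}
If $P_1$ is attainable below $\cU$ and $P_2$ is attainable above $\cU$, then $(1-\lambda)P_1+\lambda P_2$ is attainable for all $\lambda\in[0,1]$.
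\end{lemma}
\begin{proof}
The attainable points form a closed set, so we may assume that $\lambda\in(0,1)$ is a dyadic rational. Take games $\cG_1,\cG_2$ from the two sequences, with disjoint sets of outsiders. Let $\delta$ be the probability that at least one of the two inclusions of sections fails.

We add three disjoint sets $A,D,E$ of new outsiders. The votes of $A$ will select one of the two games. The sets $D$ and $E$ will ensure that the selection does not change during pruning. On $A$, fix a simple voting game whose outcome is \yes\ with probability $\lambda$. One is obtained by taking $\lambda2^{|A|}$ integral and declaring that many subsets winning, in order of nonincreasing size. Let $|D|=|E|=N$. For a set $X$ of \yes-voters, consider the conditions
\[
\begin{array}{ll}
g_j:\ \text{the restriction of $X$ to $\cG_j$ wins}\quad(j=1,2),\qquad & d:\ |X\cap D|\ge N/2-N^{2/3},\\[2pt]
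a:\ X\cap A\text{ wins in the game on }A, & e:\ |X\cap E|\ge N/2+N^{2/3},\\[2pt]
v:\ X\cap I\in\cU. &
\end{array}
\]
Let $X$ win in the new game $\cG$ when
\begin{equation}\label{eq:rule}
(a\wedge g_2)\ \vee\ (d\wedge g_1\wedge v)\ \vee\ \big(e\wedge(a\vee g_1)\big).
\end{equation}
This rule is monotone, the empty set loses and the full set wins.

Put $\varepsilon=N^{-1/4}$. Call the votes and times {\em good} if:
\begin{enumerate}
\item[(i)] both inclusions of sections hold;
\item[(ii)] initially $d$ is true and $e$ is false;
\item[(iii)] only players of $D\cup E$ have times below $\varepsilon$;
\item[(iv)] switching all \yes-voters of $D$ with times below $\varepsilon$ makes $d$ false, and switching all \no-voters of $E$ with times below $\varepsilon$ makes $e$ true.
\end{enumerate}
The counts in (ii) are binomial with mean $N/2$, and those in (iv) are binomial with means $N/2\mp N^{3/4}/2$. All have variance at most $N/4$. By Chebyshev's inequality, the votes and times are good with probability at least $1-\delta-o(1)$ as $N\to\infty$, with $\cG_1,\cG_2$ and $A$ fixed.

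Suppose they are good. By (i), initially $g_1\Rightarrow v\Rightarrow g_2$. So the outcome is that of $\cG_2$ if $a$ holds, and that of $\cG_1$ otherwise. Furthermore, $g_1\Rightarrow v$ remains valid when $X$ shrinks, and $v\Rightarrow g_2$ remains valid when $X$ grows. Pruning shrinks $X$ if the outcome is \yes, and enlarges it otherwise. There are four cases, according to the initial division.
\begin{enumerate}
\item {\em $a$ is true and the outcome is \yes.} Then $e$ stays false. Until time $\varepsilon$, the condition $a\wedge g_2$ stays true, so every scanned player is switched and $d$ becomes false. From then on, (\ref{eq:rule}) reduces to $a\wedge g_2$.
\item {\em $a$ is true and the outcome is \no.} Then $a$ stays true and $v\Rightarrow g_2$, so (\ref{eq:rule}) reduces to $g_2\vee e$.
\item {\em $a$ is false and the outcome is \yes.} Then $a$ and $e$ stay false and $g_1\Rightarrow v$, so (\ref{eq:rule}) reduces to $d\wedge g_1$.
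\item {\em $a$ is false and the outcome is \no.} Until time $\varepsilon$, both $a$ and $g_1$ stay false, so every scanned player is switched and $e$ becomes true. From then on, (\ref{eq:rule}) reduces to $a\vee g_1$.
\end{enumerate}
Let $\cG_j$ be the selected game. In each case, by the time any of its players is scanned, the rule joins $g_j$ to a condition on other players, by a conjunction if the outcome is \yes\ and by a disjunction if it is \no. So a player of $\cG_j$ is switched exactly when this leaves $g_j$ unchanged. The surviving members are therefore the same in $\cG$ as in $\cG_j$. The same four cases apply when $I$ votes as a single player, so the bloc survives in $\hat\cG$ exactly when it does in $\hat\cG_j$.

The initial value of $a$ is independent of the votes and times in $\cG_1$ and $\cG_2$. Hence the power pair of $\cG$ is within $k\delta+o(1)$, in each coordinate, of the average of the power pairs of $\cG_1$ and $\cG_2$ with weights $1-\lambda$ and $\lambda$. Let $N\to\infty$, and then move along the two sequences, so that $\delta\to0$.
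\end{proof}

\begin{lemma}\label{lem:basic}
For $0<\theta<\frac12$, the points $(\theta,k\theta^k)$ and $(\theta,k\theta)$ are attainable above $2^I$. The point $(1,m_k)$ is attainable below $2^I\setminus\{\emptyset\}$.
\end{lemma}
\begin{proof}
Take $N$ outsiders, and let $N\to\infty$. Write $h$ and $\ell$ for the numbers of outsiders and members voting \yes. Consider the three games whose winning conditions are
\[
\text{(A)}\ \ h\ge\theta N\text{ or }\ell=k;\qquad
\text{(B)}\ \ h+\ell\ge\theta N;\qquad
\text{(C)}\ \ h+\big(\ell-\tfrac k2-\tfrac14\big)N^{2/3}\ge\tfrac N2 .
\]

In (A) and (B), with probability tending to $1$, the set $T$ is \yes-settled, so its section is $2^I$. The reference run then switches every outsider it scans up to and including time $\sigma$. Thus $\sigma$ is the time at which the number of unscanned \yes-voting outsiders falls below $\theta N$. By the law of large numbers, $\sigma\to1-2\theta$ and $\tau\to\theta$ in probability. So the bloc's power tends to $\theta$.

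In (A), a minimal winning set contains all members or none. By Lemma~\ref{lem:settled}, all members survive if all are late, and none survives otherwise. Their total power therefore tends to $k\theta^k$. In (B), all $N+k$ players are interchangeable, and $|M|=\lceil\theta N\rceil$ with probability tending to $1$. The members' total power therefore tends to $k\theta$.

In (C), with probability tending to $1$, we have $|h-N/2|<N^{2/3}/4$. Then $T$ is open, so its section omits $\emptyset$ and the bloc is decisive. The outcome is \yes\ exactly when $\ell>k/2$, so $\max(\ell,k-\ell)$ members are successful. The two sides of (C) initially differ by at most $kN^{2/3}$. With probability tending to $1$, at least $N^{3/4}/3$ outsiders on each side, and no members, have times below $N^{-1/4}$. For large $N$, pruning then uses up the margin before any member is scanned: switching even one more successful outsider would change the outcome. A member has more weight than an outsider, so every successful member survives. The power pair tends to $(1,m_k)$.
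\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
The set $R_k$ is closed. By Lemma~\ref{lem:inside}, it remains to show that each of its points is attainable.

First let $\cU=2^I\setminus\{\emptyset\}$. The game on $I$ whose winning family is $\cU$ has a power pair $(1,y^*)$, which is attainable above $\cU$. The point $(1,1)$ is attainable below $\cU$, by a game on $I$ with a dictator. So is $(1,m_k)$, by Lemma~\ref{lem:basic}. Mixing each of these with $(1,y^*)$ by Lemma~\ref{lem:mix} shows that the whole segment $Z=\{1\}\times[1,m_k]$ is attainable.

Now let $\cU=2^I$. Every attainable point is attainable below $\cU$. By Lemma~\ref{lem:basic} and two applications of Lemma~\ref{lem:mix}, every convex combination of a point of $Z$ with $(\theta,k\theta^k)$ and $(\theta,k\theta)$ is attainable. This holds for $0<\theta<\frac12$, and by closure for $0\le\theta\le\frac12$. Since $Y_k$ and $Z$ are convex, every point of $R_k$ lies on a segment from $Y_k$ to $Z$, and so is such a combination.
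\end{proof}

\begin{restate}{thm:rank}
If $I$ contains a winning or blocking set of size $r$, then $\sum_{i\in I}\RM_i\ge L_r(\hRM_I)$.
\end{restate}
\begin{proof}
By duality assume the set is winning. Then no scenario is \no-settled. In a \yes-settled scenario we have $j\le r$ in (\ref{eq:j}), so $y\ge rx^r\ge L_r(x)$. In an open scenario, $y\ge1=L_r(x)$. The function $L_r$ is convex, so Jensen's inequality completes the proof.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:min}}

\begin{restate}{thm:min}
If $|I|=k$ and $b\in I$ is a blocker, then $\RM_b\ge u_k\,\hRM_I$. In the situation of {\sc (smp)}, $\RM_b\ge u_k$, with equality if and only if $I$ is the only minimal winning (respectively, blocking) set.
\end{restate}
\begin{proof}
Assume that $b$ is a \no-blocker, and let $\beta$ be its probability of surviving in a given scenario. In an open scenario, Lemma~\ref{lem:last} with $J=I$ gives $\beta\ge u_k=u_kx$.

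In a settled scenario, suppose that $b$ is late and is scanned last among the late members. Everyone scanned before $b$ is switched. At its turn the other remaining \yes-voters therefore lie in $C$, and $b$ survives. By symmetry, this event has probability $(1-(1-\tau)^k)/k$. That function is concave on $[0,\frac12]$ and vanishes at $0$, so
\[
\beta\ \ge\ \frac{2(1-2^{-k})}k\,\tau\ \ge\ u_k\tau\ =\ u_kx.
\]
The second inequality uses $2^k\ge k+1$. Averaging over scenarios proves the first assertion.

Now let $I$ be blocking. Every scenario is open, so $\hRM_I=1$. The set $I$ is the only minimal blocking set exactly when every member is winning on its own. In that case a set wins if and only if it meets $I$, so $b$ survives precisely on $E_I$ and has power $u_k$. Otherwise some member $i$ has $\{i\}\notin\cW$. With positive probability, the only \yes-voters are $b$ and $i$, and $b$ is scanned first. Then $b$ survives although $E_I$ fails, so $\RM_b>u_k$.
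\end{proof}

\subsection*{Proofs for Section~\ref{sec:which}}

\begin{restate}{thm:impossible}
Every decisiveness measure violates {\sc (sbk)} in a game with three players, and violates it by a factor greater than $2$ in some game. The constant $2$ cannot be increased.
\end{restate}
\begin{proof}
Scale $\psi$ so that a dictator has power $1$. The divisions in which $i$ is decisive come in pairs $X$, $X\cup\{i\}$. Combine the two weights of each pair and average over all relabellings of the players, which does not change $\psi$. This gives
\[
\psi_i=\sum_{X\notin\cW,\ X\cup\{i\}\in\cW}w_{n,|X|}
\]
for numbers $w_{n,s}$ that do not depend on the game. When any $s+1$ of $n$ votes are necessary and sufficient to win, each player has power $\binom{n-1}sw_{n,s}$. This is positive and is unchanged by adding a dummy. Hence
\begin{equation}\label{eq:w}
w_{n,s}>0,\qquad w_{n,s}=w_{n+1,s}+w_{n+1,s+1}.
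\end{equation}

{\em Three players.} Write $w_s=w_{3,s}$, so that $w_0+2w_1+w_2=1$. Suppose {\sc (sbk)} holds in all three-player games. Merging all players under unanimity rule gives $3w_2\ge1$, and its dual gives $3w_0\ge1$. In the game with quota $3$ and weights $2,1,1$, the first player is a blocker and the first two merge into a dictator. Thus $(2w_1+w_2)+w_1\ge1$, that is, $w_1\ge w_0$. But then $w_0+2w_1+w_2\ge\frac43$, a contradiction.

{\em The factor $2$.} We use the integral representation of semivalues of Dubey, Neyman and Weber (1981), which here follows from Hausdorff's moment theorem (Feller 1971, Section VII.3). That theorem says that a sequence $a_0=1,a_1,\dots$ is the moment sequence of a probability measure on $[0,1]$ if $\Delta^ja_s\ge0$ for all $j,s\ge0$, where $\Delta a_s=a_s-a_{s+1}$. For $a_s=w_{s+1,s}$, (\ref{eq:w}) gives $\Delta^ja_s=w_{s+j+1,s}>0$. So there is a probability measure $\xi$ with $w_{n,s}=\int p^s(1-p)^{n-1-s}\,d\xi(p)$. Equivalently,
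\begin{equation}\label{eq:xi}
\psi_i=\int{\Pr}_p(i\text{ is decisive})\,d\xi(p),
\end{equation}
where under $\Pr_p$ the players vote \yes\ independently with probability $p$.

Since $w_{3,1}>0$, we have $\xi(\{0\})+\xi(\{1\})<1$. Passing to dual games replaces $p$ by $1-p$, so we may assume $\xi(\{1\})<\frac12$. Choose $\theta\in(0,1)$ with $\xi([\theta,1])<\frac12$. Take a bloc $I\ni b$ of size $k$, and $N$ outsiders. Let a set win if it contains $b$ and also contains either all of $I$ or at least $\theta N$ outsiders. Then $b$ is a \yes-blocker and the bloc is a dictator.

Let $h_N(p)$ be the probability under $\Pr_p$ that at least $\theta N$ outsiders vote \yes. Player $b$ is decisive with probability $h_N+p^{k-1}(1-h_N)$, and each other member with probability $p^{k-1}(1-h_N)$. Thus
\[
\sum_{i\in I}\psi_i=\int\big(h_N(p)+kp^{k-1}(1-h_N(p))\big)\,d\xi(p).
\]
As $N\to\infty$, $h_N(p)$ tends to $0$ for $p<\theta$ and to $1$ for $p>\theta$. By bounded convergence, the upper limit of the integral is at most $\xi([\theta,1])+k\theta^{k-1}$. For large $k$ this is less than $\frac12$, whereas $\hat\psi_I=1$.

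{\em Optimality.} For $0<\eta<1$, let $\xi$ put mass $\eta$ at $\frac12$ and mass $(1-\eta)/2$ at each of $0$ and $1$. Then (\ref{eq:xi}) defines a decisiveness measure under which no player has power above $1$. A blocker is decisive in at least one of the two unanimous divisions, so it has power at least $(1-\eta)/2$. Hence $\hat\psi_I\le\frac2{1-\eta}\sum_{i\in I}\psi_i$ whenever $I$ contains a blocker. Let $\eta\to0$.
\end{proof}

\begin{restate}{thm:concave}
For concave nondecreasing $f$ with $f(0)=0$ and $f(1)=1$, the function $\psi^f$ is a measure of voting power that satisfies all five postulates.
\end{restate}
\begin{proof}
Invariance under relabelling is clear. A dummy never survives and has no effect on who else does, while any other player has score $1$ in some division. So $\psi^f$ is a measure of voting power, and it gives a dictator power $1$.

Concavity gives $f(z)\ge z$, so {\sc (smp)} follows from Theorem~\ref{thm:min}. It also gives $f(\min(1,\sum_i z_i))\le\sum_if(z_i)$ for $z_i\in[0,1]$. By Theorem~\ref{thm:pointwise}, then, $f(\hat\alpha_I(\hat S))\le\sum_{i\in I}f(\alpha_i(S))$ whenever $I$ contains a blocker. If $S$ is uniform then so is $\hat S$, and averaging gives {\sc (sbk)}. The two weak postulates are special cases of the strong ones.

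Finally, add a \yes-blocker. If it votes \no, every \yes-voter has score $0$. If it votes \yes, the outcome is that of the old game. When that outcome is \yes, the new player is never switched and the old players are pruned as before. When it is \no, every \yes-voter has score $0$ in both games. Each old player's \yes-power is therefore halved, and the ratios are preserved. The case of a \no-blocker is dual.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Abizadeh, A. and A. Vetta (2021). A recursive measure of voting power that satisfies reasonable postulates. arXiv:2105.03006. Journal version: {\em Games and Economic Behavior} (2024), 535--565.
\item Abizadeh, A. and A. Vetta (2022). The blocker postulates for measures of voting power. arXiv:2205.08368.
\item Aziz, H., Y. Bachrach, E. Elkind and M. Paterson (2011). False-name manipulations in weighted voting games. {\em Journal of Artificial Intelligence Research} 40, 57--93.
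\item Dubey, P., A. Neyman and R. J. Weber (1981). Value theory without efficiency. {\em Mathematics of Operations Research} 6, 122--128.
\item Feller, W. (1971). {\em An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.
\item Felsenthal, D. S. and M. Machover (1998). {\em The Measurement of Voting Power}. Edward Elgar.
\item Felsenthal, D. S. and M. Machover (2002). Annexations and alliances: when are blocs advantageous a priori? {\em Social Choice and Welfare} 19, 295--312.
\item Lehrer, E. (1988). An axiomatization of the Banzhaf value. {\em International Journal of Game Theory} 17, 89--99.
\item Owen, G. (1972). Multilinear extensions of games. {\em Management Science} 18, P64--P79.
\end{list}

\end{document}
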